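\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\Lat}{L}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[The lattice of varieties of inverse semigroups]{The lattice of
varieties of inverse semigroups\\ satisfies no non-trivial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Inverse semigroup, variety, lattice of varieties, lattice identity,
free lattice, symmetric inverse monoid}

\subjclass[2020]{Primary 20M07, secondary 20M18, 08B15}

\begin{abstract}
We prove three theorems on varieties of inverse semigroups. The first says
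that the lattice of these varieties contains a free lattice of rank continuum.
Hence it satisfies no non-trivial identity, although it does satisfy
non-trivial quasi-identities. By the second, such a free lattice occurs in the
subvariety lattice of every variety that is not cryptic or violates the
identity $x^2x^{-2}\approx x^{-2}x^2$. The third says that seven is the least
order of an inverse semigroup generating a variety whose subvariety lattice
satisfies no non-trivial identity; this order is attained by the symmetric
inverse monoid on two points. As an application, we determine all monogenic
inverse semigroups and all factorizable inverse monoids that generate
varieties with a non-trivial identity in the subvariety lattice.
\end{abstract}

\maketitle

\section{Introduction and summary}
\label{intr}

One of the first questions about a lattice of varieties is whether it
satisfies a non-trivial lattice identity. The answer is affirmative for
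groups, for completely regular semigroups~\cite{Pastijn-90}, and for Boolean
inverse semigroups~\cite{Wehrung-18}, since in these cases the lattice is
modular. For semigroups the answer is negative by a theorem of Burris and
Nelson~\cite{Burris-Nelson-71}; later developments are surveyed
in~\cite{Shevrin-Vernikov-Volkov-09}. For monoids a negative answer was
published by Gusev~\cite{Gusev-18} in 2018, and Gusev and
Lee~\cite{Gusev-Lee-20} then embedded every finite lattice into the lattice of
monoid varieties.

Here we consider inverse semigroups, regarded as algebras with multiplication
and inversion. The lattice of their varieties is denoted by \textbf{Inv}. Its
systematic study goes back to Kleiman~\cite{Kleiman-76} and
Reilly~\cite{Reilly-80-cs,Reilly-80-mod}, and is the subject of Chapter~XII of
the monograph~\cite{Petrich-84}. The lattice \textbf{Inv} is known to be
non-modular. Further information on its structure was obtained by
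Cowan~\cite{Cowan-91} and Kad'ourek~\cite{Kadourek-91}. To the best of our
knowledge, it has remained unknown whether \textbf{Inv} satisfies any
non-trivial identity. We answer this question.

To state the relevant earlier results, we fix some terminology. From now on,
`variety' means `variety of inverse semigroups'. We write $\Lat(\mathcal V)$
for the subvariety lattice of $\mathcal V$, and $\var S$ for the variety
generated by $S$. The variety of semilattices is denoted by $\mathcal{SL}$,
the five-element Brandt semigroup by $B_2$, and the six-element Brandt monoid
by $B_2^1$. An inverse semigroup is \emph{cryptic} if Green's relation
$\mathcal H$ is a congruence on it. It is \emph{strict} if no idempotent lies
above two distinct $\mathcal D$-related idempotents. A variety is called
cryptic [strict] if all its members are. The following results of Kleiman and
Reilly describe the bottom of \textbf{Inv};
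see~\cite[Sections~II.4 and~XII.4]{Petrich-84}.

\begin{proposition}
\label{strict}
Strict inverse semigroups form a variety, and a variety is strict if and only
if it does not contain $B_2^1$. The strict varieties are the varieties
$\mathcal U$, $\mathcal{U\vee SL}$, and $\mathcal U\vee\var B_2$ where
$\mathcal U$ is a group variety. They form a modular lattice.\qed
\end{proposition}

The usual way to exclude all lattice identities is to embed large partition
lattices or their duals. This is impossible in \textbf{Inv}, as the following
consequence of the papers~\cite{Papert-64} and~\cite{Reilly-Scheiblich-67}
shows. Its short deduction is recalled in Section~\ref{prel}.

\begin{proposition}
\label{simple}
Every simple sublattice of $\mathbf{Inv}$ is modular or join-semidistributive.
In particular, neither the partition lattice of a four-element set nor its
dual embeds into $\mathbf{Inv}$.
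\end{proposition}

Thus \textbf{Inv} is subject to restrictions that have no counterpart for
semigroups or monoids. Our main results show that these restrictions yield no
identity, even in very small parts of \textbf{Inv}.

\begin{theorem}
\label{main}
The lattice $\mathbf{Inv}$ contains a free lattice of rank continuum, which
may be chosen to consist of varieties satisfying $x^2\approx x^3$. In
particular, $\mathbf{Inv}$ satisfies no non-trivial lattice identity.
\end{theorem}

\begin{theorem}
\label{nec}
If a variety $\mathcal V$ is not cryptic or violates the identity
\begin{equation}
\label{index 2}
x^2x^{-2}\approx x^{-2}x^2,
\end{equation}
then $\Lat(\mathcal V)$ contains a free lattice of rank continuum.
\end{theorem}

Let $I_2$ be the seven-element monoid of all partial bijections of a
two-element set.

\begin{theorem}
\label{seven}
The lattice $\Lat(\var I_2)$ contains a free lattice of rank continuum. If $S$
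is an inverse semigroup with at most six elements, then $\Lat(\var S)$ is
modular.
\end{theorem}

In place of partition lattices we use lattices of closure systems, which
satisfy no common non-trivial identity by a theorem of Freese and
Nation~\cite{Freese-Nation-73}. Such lattices serve a similar purpose in the
theory of quasivarieties; see Adams and Dziobiak~\cite{Adams-Dziobiak-94}. We
realize them by finite inverse semigroups built from directed graphs. The
general idea of translating graph homomorphisms into identities of finite
semigroups is known from the work of Jackson and
McKenzie~\cite{Jackson-McKenzie-06}. Testing identities by tracing words
through systems of partial bijections is also standard;
see~\cite{Kadourek-91,Stephen-90}.

Section~\ref{prel} collects auxiliary statements. In Section~\ref{proof} we
map an interval of \textbf{Inv} onto a product of lattices of closure systems
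(Proposition~\ref{onto}) and derive Theorems~\ref{main}--\ref{seven}. Some
consequences are given in Section~\ref{corol}.

\section{Preliminaries}
\label{prel}

By the Wagner--Preston theorem, every inverse semigroup may be regarded as a
semigroup of partial bijections. We write these on the right and denote by
$\dom s$ and $\ran s$ the domain and the range of $s$. The \emph{rank} of $s$
is $|\dom s|$, and $0$ is the empty map. A \emph{word} is a product of
variables and their inverses. For a word $w$ we put $[w]=ww^{-1}$. Its value
is the identity map on the domain of the value of $w$. The following relations
hold in all inverse semigroups, $h$ being an idempotent:
\begin{equation}
\label{brackets}
[ww']\le[w],\qquad w[w']=[ww']w,\qquad[w[w']]=[ww'],\qquad[hw]=h[w].
\end{equation}

\begin{proof}[Proof of Proposition~\textup{\ref{simple}}]
The lattice \textbf{Inv} is dual to a sublattice of $\Con F$, where $F$ is the
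free inverse semigroup of countably infinite rank. Restriction to the
semilattice $E$ of idempotents is a lattice homomorphism $\Con F\to\Con E$;
for joins, replace each member $a$ of a connecting chain by $aa^{-1}$. The
fibres of this homomorphism are modular~\cite{Reilly-Scheiblich-67}, and
$\Con E$ is meet-semidistributive~\cite{Papert-64}. On a simple sublattice the
homomorphism is constant or injective, which proves the first claim. The
partition lattice of a four-element set is simple and non-modular. It contains
the five-element modular non-distributive lattice, so it satisfies neither of
the semidistributive laws.
\end{proof}

A \emph{closure system} on a finite set $N$ is a family of subsets of $N$ that
contains $N$ and is closed under intersection. The closure systems on $N$ form
a lattice $\Cl(N)$ under inclusion. Its meet is intersection, and
$$\mathfrak C\vee\mathfrak D=\{C\cap D\mid C\in\mathfrak C,\ D\in\mathfrak
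D\}.$$
Freese and Nation~\cite{Freese-Nation-73} proved that no non-trivial lattice
identity holds in the congruence lattices of all semilattices. We need this
fact in the following form.

\begin{lemma}
\label{FN}
Every non-trivial lattice identity fails in $\Cl(N)$ for all sufficiently
large finite sets $N$.
\end{lemma}

\begin{proof}
The dual identity fails in $\Con Y$ for some join-semilattice $Y$. So the
value of one of its sides contains a pair that does not belong to the value of
the other. The former membership is witnessed by finitely many elements of
$Y$. Restricting the congruences to the subsemilattice generated by these
elements, we may assume that $Y$ is finite. Let $Y_0$ be $Y$ with a new least
element adjoined. Then $\Con Y$ embeds into $\Con Y_0$. If $|N|\ge|Y|$, then
$Y_0$ is a homomorphic image of $(2^N,\cup)$, so $\Con Y_0$ embeds into
$\Con(2^N,\cup)$. Finally, assigning to a congruence the family of the largest
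members of its classes is an anti-isomorphism of $\Con(2^N,\cup)$ onto
$\Cl(N)$.
\end{proof}

\begin{lemma}
\label{free}
Let $N_1,N_2,\dots$ be finite sets of unbounded size. If a lattice $K$ maps
homomorphically onto $\prod_n\Cl(N_n)$, then $K$ contains a free lattice of
rank continuum.
\end{lemma}

\begin{proof}
Let $\FL(X)$ denote the free lattice on $X$. There are countably many triples
$(k,p,q)$ in which $p$ and $q$ are distinct elements of $\FL(\{0,1\}^k)$. By
Lemma~\ref{FN}, we can assign distinct indices $n$ to these triples and choose
homomorphisms $\FL(\{0,1\}^k)\to\Cl(N_n)$ separating $p$ from $q$. Compose
them with the homomorphisms $\FL(\{0,1\}^\omega)\to\FL(\{0,1\}^k)$ that
truncate the generators. Two distinct elements of $\FL(\{0,1\}^\omega)$
involve finitely many generators, and these have distinct truncations for
large $k$. Hence the compositions separate all elements, and
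$\FL(\{0,1\}^\omega)$ embeds into the product. Arbitrary preimages of its free
generators generate a free sublattice of $K$.
\end{proof}

Next we give a test for membership in a variety. Let $S$ and $T$ be inverse
semigroups of partial bijections of sets $P$ and $Q$ respectively, and let
$f\colon P\to Q$. An element $t\in T$ is a \emph{lift} of $s\in S$ if
$f(p)t$ is defined and equals $f(ps)$ for all $p\in\dom s$. Lifts are
preserved by products and inversion. We call $f$ \emph{compatible} if every
element of $S$ has a lift.

\begin{lemma}
\label{test}
Suppose that $|P|>1$ and $S$ contains all partial bijections of rank at most
one. Suppose also that, for each non-zero $s\in S$ and each
$r\in P\setminus\dom s$, there are a compatible map $f$ and an idempotent
$d\in T$ with $f(\dom s)\subseteq\dom d$ and $f(r)\notin\dom d$. Then
$S\in\var T$.
\end{lemma}

\begin{proof}
The required $f$ and $d$ exist for $s=0$ too: take those corresponding to the
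identity map on a point different from $r$. Assume that an identity
$u\approx w$ of $T$ fails in $S$ under an assignment $\varphi$. By symmetry,
there are points $p,q$ such that $p\varphi(u)=q$, while $p\varphi(w)$ is
undefined or differs from $q$. Multiply both sides on the right by a new
variable whose value is the identity map on $\{q\}$. This allows us to assume
that $p\varphi(w)$ is undefined.

Now $w=w_1z^{\pm1}w_2$, where $z$ is a variable, the words $w_1$ and $w_2$ may
be empty, and the point $r=p\varphi(w_1)$ is defined but lies outside
$\dom\varphi(z^{\pm1})$. Replacing $z$ by $z^{-1}$ throughout if necessary, we
may assume that the exponent is $1$. Take $f$ and $d$ for $s=\varphi(z)$ and
$r$. For every variable $x$, let $\psi(x)$ be a lift of $\varphi(x)$. The
element $d\psi(z)$ is again a lift of $\varphi(z)$, so we may assume that
$f(r)\notin\dom\psi(z)$. Then $f(p)\psi(u)$ is defined. On the other hand,
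$f(p)\psi(w_1)=f(r)$, so $f(p)\psi(w)$ is undefined. This is a contradiction.
\end{proof}

The hypotheses of Theorem~\ref{nec} will be used through the next lemma.

\begin{lemma}
\label{witness}
Let $T$ be an inverse semigroup of partial bijections.
\begin{itemize}
\item[\textup{(i)}]If $T$ is not cryptic, then there are an element $g\in T$
with $\dom g=\ran g$, an idempotent $d\in T$, and a point
$q\in\dom g\cap\dom d$ such that $qg\notin\dom d$.
\item[\textup{(ii)}]If $T$ violates~\eqref{index 2}, then there are an element
$g\in T$ and a point $q\in\dom g^2\setminus\ran g$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The pairs $(a,b)$ such that $a^{-1}da=b^{-1}db$ for all idempotents $d$
form a congruence contained in $\mathcal H$, namely the greatest
idempotent-separating congruence. So there are $\mathcal H$-related elements
$a,b$ and an idempotent $d$ with $a^{-1}da\ne b^{-1}db$. Put $g=ab^{-1}$ and
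$e=aa^{-1}=bb^{-1}$. Then $gg^{-1}=g^{-1}g=e$. We have $g^{-1}dg\ne de$, since
otherwise conjugation by $b$ would give $a^{-1}da=b^{-1}db$. Thus $g$ is a
permutation of $\dom e$ that does not map the set $\dom d\cap\dom e$ onto
itself. Therefore $g$ or $g^{-1}$ takes some point out of this set.

(ii) Let $\dom g^2\ne\ran g^2$. The connected components of the graph of $g$
are cycles and paths. On cycles, on two-way infinite paths, and on paths with
at most two points, the sets $\dom g^2$ and $\ran g^2$ agree. Hence some
component is a path with an end and with at least three points. After
replacing $g$ by $g^{-1}$ if necessary, this path has an initial point, which
we take for $q$.
\end{proof}

Finally, we need a family of directed graphs. For a prime $m\ge11$, let
$\Gamma_m$ have the vertex set $\mathbb Z_m$ and the arcs
$$i\to i+1,\qquad i\to i+2,\qquad i\to i-3\qquad(i\in\mathbb Z_m).$$
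There are no loops and no pairs of opposite arcs, and each vertex has six
neighbours. The graph is strongly connected. Every arc lies in a directed
triangle of the form $i\to i+1\to i+3\to i$.

\begin{lemma}
\label{graphs}
If $\gamma\colon\Gamma_m\to\Gamma_{m'}$ is a homomorphism, then $m=m'$ and
$\gamma$ is a translation.
\end{lemma}

\begin{proof}
Four pairwise adjacent vertices of $\Gamma_{m'}$ are consecutive residues.
Indeed, we may assume that one of them is $0$ and represent all of them by
integers in $[-3,3]$. Their differences are then at most $6<m'-3$ in absolute
value, so adjacency forces them to be at most $3$.

The vertices $i,i+1,i+2,i+3$ span a tournament. The first two have out-degree
two in it and the last two have out-degree one, so this tournament has no
non-trivial automorphisms. The map $\gamma$ takes it isomorphically onto a
tournament of the same form. Hence $\gamma(i+1)=\gamma(i)+1$ for all $i$. It
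follows that $m'$ divides $m$, and so $m=m'$.
\end{proof}

\section{Proofs of main results}
\label{proof}

Throughout this section, $m$ is a prime with $m\ge11$, and
$N_m=\mathbb Z_m\setminus\{0\}$. We define a set $P_m$ as a disjoint union of
\emph{blocks}. Each arc $\alpha$ of $\Gamma_m$ gives a \emph{long} block with
the points $(\alpha,0),\dots,(\alpha,3)$. Each $i\in N_m$ gives a \emph{short}
block with the points $(i,0)$ and $(i,1)$. We refer to these blocks simply as
$\alpha$ and $i$. Partial bijections $a_i$ of $P_m$, where
$i\in\mathbb Z_m$, are defined by listing all their \emph{edges}:
\begin{align*}
&(\alpha,0)\xrightarrow{\ a_i\ }(\alpha,1)\xrightarrow{\ a_j\ }(\alpha,2)
\xrightarrow{\ a_i\ }(\alpha,3)&&\text{for each arc }\alpha=(i,j),\\
&(i,0)\xrightarrow{\ a_i\ }(i,1)&&\text{for each }i\in N_m.
\end{align*}
Put $D_i=\dom a_i$ and $R_i=\ran a_i$. For $A\subseteq N_m$, let $e_A$ be the
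identity map on the set
$$E_A=\{(i,0)\mid i\in N_m\}\cup\{(i,1)\mid i\in A\}.$$
When $A$ is fixed, the sets $D_i$, $R_i$, and $E_A$ are called \emph{lines}.
Inspection of the blocks gives the following facts.
\begin{itemize}
\item[(L1)]$D_i\cap R_i=\varnothing$, and $D_i\cap D_j=R_i\cap R_j=\varnothing$
for $i\ne j$.
\item[(L2)]If $i\ne j$, then $R_i\cap D_j$ is a single point when $i$ and $j$
are adjacent, and is empty otherwise.
\item[(L3)]$E_A\cap D_i\subseteq\{(i,0)\}$ and
$E_A\cap R_i\subseteq\{(i,1)\}$. The line $E_A$ meets neither $D_0$ nor $R_0$.
\end{itemize}

Let $S(m,A)$ consist of the elements
$$a_i,\quad a_i^{-1},\quad a_ia_i^{-1},\quad a_i^{-1}a_i\quad
(i\in\mathbb Z_m),\qquad e_A,$$
and of all partial bijections of $P_m$ of rank at most one. The domain and the
range of each displayed element are lines, and distinct lines share at most
one point. So if $s$ and $t$ are displayed elements, then either $st$ has rank
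at most one, or $\ran s=\dom t$ and $st$ is again a displayed element. Thus
$S(m,A)$ is a finite inverse semigroup. By~(L1), each of its non-idempotent
elements $s$ satisfies
\begin{equation}
\label{disjoint}
\dom s\cap\ran s=\varnothing,\quad\text{that is,}\quad s^2=0.
\end{equation}
In particular, $S(m,A)$ satisfies $x^2\approx x^3$.

\begin{lemma}
\label{triangle}
Let $a,b,c$ be non-idempotent elements of $S(m,A)$ such that $aba$, $bcb$, and
$cac$ are non-zero. Then $a=a_i^\delta$, $b=a_j^\delta$, and $c=a_k^\delta$
for some $\delta\in\{1,-1\}$ and some directed triangle $i\to j\to k\to i$ of
$\Gamma_m$.
\end{lemma}

\begin{proof}
Write $s\rightsquigarrow t$ if $sts\ne0$, that is, if $t$ takes some point of
$\ran s$ into $\dom s$. We first show that, for $\delta,\eta\in\{1,-1\}$,
\begin{equation}
\label{arrow}
a_i^\delta\rightsquigarrow a_j^\eta\quad\text{implies}\quad
(j=i\text{ and }\eta=-\delta)\ \text{ or }\ (i\to j\text{ and }\eta=\delta).
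\end{equation}
For $j=i$ this follows from~\eqref{disjoint}. If $j\ne i$, then some edge of
$a_j$ has both ends in $D_i\cup R_i$. This can only be the middle edge of a
long block $\alpha=(i,j)$. Since it leads from $(\alpha,1)\in R_i$ to
$(\alpha,2)\in D_i$, we get $\eta=\delta$.

Suppose that $a$ has rank one and takes $p$ to $q$. Then
$a\rightsquigarrow b$ gives $qb=p$, while $c\rightsquigarrow a$ gives
$p\in\ran c$ and $q\in\dom c$. Hence $c\rightsquigarrow b^{-1}$. If $b$ had
rank one, then $b\rightsquigarrow c$ would give $p\in\dom c$. If $c$ had rank
one, then $b\rightsquigarrow c$ would give $q\in\ran b$. Both conclusions
contradict~\eqref{disjoint}. So $b=a_j^\eta$ and $c=a_k^\zeta$ for some
$j,k$ and some signs $\eta,\zeta$. Apply~\eqref{arrow} to
$b\rightsquigarrow c$ and $c\rightsquigarrow b^{-1}$. If $j\ne k$, we obtain
two opposite arcs. If $j=k$, we obtain $\zeta=-\eta$ and $\zeta=\eta$. Thus
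$a$ does not have rank one. By cyclic symmetry, neither does $b$ or $c$.

We now have $a=a_i^\delta$, $b=a_j^\eta$, and $c=a_k^\zeta$. Suppose that
$i=j$. If $k\ne i$, then~\eqref{arrow} gives $i\to k$ and $k\to i$. If $k=i$,
it gives $\eta=-\delta$, $\zeta=-\eta$, and $\delta=-\zeta$. Both cases are
impossible. By symmetry, $i$, $j$, and $k$ are pairwise distinct, and the
lemma follows from~\eqref{arrow}.
\end{proof}

We turn to identities. Take variables $x_i$ for $i\in\mathbb Z_m$, a variable
$t_\beta$ for each block $\beta$ of $P_m$, and one more variable $y$. For
$B\subseteq N_m$, put
$$h(m,B)=\prod_{\alpha=(i,k)}[t_\alpha x_ix_kx_i]\cdot\prod_{i\in N_m}
[t_ix_i][t_iy]\cdot\prod_{i\in B}[t_ix_iy],$$
where the first product is over all arcs of $\Gamma_m$. The factors are
idempotents, so their order is immaterial. For $j\in N_m$, consider the
identity
$$\sigma(m,B,j)\colon\qquad h(m,B)\approx h(m,B)[t_jx_jy].$$
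The next statement is the core of the argument. It shows that this identity
expresses the implication `if $B\subseteq A$, then $j\in A$'.

\begin{proposition}
\label{key}
Let $m,m'\ge11$ be primes, $A\subseteq N_{m'}$, $B\subseteq N_m$, and
$j\in N_m$. The identity $\sigma(m,B,j)$ fails in $S(m',A)$ if and only if
$m'=m$, $B\subseteq A$, and $j\notin A$.
\end{proposition}

\begin{proof}
\emph{Sufficiency}. Fix a point $p\in P_m$. Assign $a_i$ to $x_i$, $e_A$ to
$y$, and the rank one map $p\mapsto(\beta,0)$ to $t_\beta$. The value of
$h(m,B)$ is defined at $p$. The value of $t_jx_jy$ is not, because
$(j,1)\notin E_A$.

\emph{Necessity}. Take an assignment in $S(m',A)$ and a point $p$ at which the
value of $h(m,B)$ is defined but the value of $t_jx_jy$ is not. Let $u_i$ and
$v$ be the values of $x_i$ and $y$. For $i\in N_m$, let $p_i$ be the image of
$p$ under the value of $t_i$. Then
\begin{itemize}
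\item[a)]$u_iu_ku_i\ne0$ for every arc $i\to k$ of $\Gamma_m$;
\item[b)]$p_i\in\dom u_i\cap\dom v$ for all $i\in N_m$;
\item[c)]$p_iu_i\in\dom v$ for all $i\in B$, while $p_ju_j\notin\dom v$.
\end{itemize}
By~b) and~c), the element $u_j$ is not idempotent. If $u_i$ is not idempotent
and $i\to k$, then $u_k$ is not idempotent either; otherwise
$u_iu_ku_i\le u_i^2=0$. Since $\Gamma_m$ is strongly connected, none of the
$u_i$ is idempotent.

Apply Lemma~\ref{triangle} to each directed triangle of $\Gamma_m$. These
triangles cover all arcs, and $\Gamma_m$ is connected. Hence there are a
homomorphism $\gamma\colon\Gamma_m\to\Gamma_{m'}$ and a single sign $\delta$
such that $u_i=a_{\gamma(i)}^\delta$ for all $i$. By Lemma~\ref{graphs},
$m'=m$ and $\gamma(i)=i+c$ for some $c\in\mathbb Z_m$.

By~b), the set $\dom v$ meets at least $m-1\ge10$ of the pairwise disjoint
lines $D_l$ if $\delta=1$, and at least ten of the pairwise disjoint lines
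$R_l$ if $\delta=-1$. So $\dom v$ has more than one point and is a line.
By~(L1) and~(L2), a line $D_k$ or $R_k$ meets at most six lines of either
family. Therefore $\dom v=E_A$. Now~(L3) shows that $i+c\ne0$ for all
$i\in N_m$, whence $c=0$.

If $\delta=-1$, then $p_j\in R_j\cap E_A$. This gives $p_j=(j,1)$ and
$p_ju_j=(j,0)\in E_A$, contrary to~c). Thus $\delta=1$. Then $p_i=(i,0)$ and
$p_iu_i=(i,1)$ for all $i\in N_m$, and~c) says that $B\subseteq A$ and
$j\notin A$.
\end{proof}

For a variety $\mathcal V$ and $B\subseteq N_m$, put
$$\cl_{\mathcal V}(B)=\{j\in N_m\mid\mathcal V\text{ satisfies }
\sigma(m,B,j)\}.$$
The operator $\cl_{\mathcal V}$ is extensive and monotone. It is idempotent
because $\mathcal V$ satisfies $h(m,B)\approx h(m,\cl_{\mathcal V}(B))$. Let
$\mathfrak C_m(\mathcal V)\in\Cl(N_m)$ be the family of its closed sets.

\begin{lemma}
\label{closed}
Suppose that $S(m,N_m)\in\mathcal V$, and let $A\subseteq N_m$. Then
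$A\in\mathfrak C_m(\mathcal V)$ if and only if $S(m,A)\in\mathcal V$.
\end{lemma}

\begin{proof}
If $S(m,A)\in\mathcal V$, then $\cl_{\mathcal V}(A)=A$ by
Proposition~\ref{key}. Assume that $S(m,A)\notin\mathcal V$. We shall find
$j\notin A$ such that $\mathcal V$ satisfies $\sigma(m,A,j)$. Put $h=h(m,A)$.

To each point $p\in P_m$ we attach a word $w_p$. For the successive points of
a long block $\alpha=(i,k)$, these words are $t_\alpha$, $t_\alpha x_i$,
$t_\alpha x_ix_k$, and $t_\alpha x_ix_kx_i$. For a short block $i$, they are
$t_i$ and $t_ix_i$. By~\eqref{brackets}, all inverse semigroups satisfy
$h[w_p]\approx h$.

The inverse semigroup $S(m,A)$ is generated by the set $\Sigma$ that consists
of the maps $a_i$, the map $e_A$, and the rank one maps
$b_{pq}\colon p\mapsto q$. For $s\in\Sigma\cup\Sigma^{-1}$, define a word
$s^*$ by
$$(a_i^{\pm1})^*=x_i^{\pm1},\qquad e_A^*=[y],\qquad b_{pq}^*=w_p^{-1}w_q.$$
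This definition agrees with inversion. We claim that
\begin{equation}
\label{step}
\text{if }ps=q,\text{ then all inverse semigroups satisfy }hw_ps^*\approx
hw_q.
\end{equation}
For $s=a_i$ we have $w_px_i=w_q$. For $s=a_i^{-1}$ we have $w_p=w_qx_i$, so
$hw_px_i^{-1}\approx h[w_p]w_q\approx hw_q$. For $s=b_{pq}$ the claim follows
from $h[w_p]\approx h$. For $s=e_A$ we have $p=q\in E_A$, so $[w_py]$ is a
factor of $h$ and $hw_p[y]\approx h[w_py]w_p\approx hw_p$.

Some identity of $\mathcal V$ fails in $S(m,A)$. Passing to a substitution
instance, we obtain an identity $u\approx w$ of $\mathcal V$ that fails under
an assignment $\varphi$ with values in $\Sigma$. By symmetry, there are points
$p,q$ such that $p\varphi(u)=q$, while $p\varphi(w)$ is undefined or differs
from $q$. Let $\varphi'$ be the assignment in $S(m,N_m)$ obtained from
$\varphi$ by changing every value $e_A$ to its extension $e_{N_m}$. Then
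$p\varphi'(u)=q$. Since $S(m,N_m)\in\mathcal V$, we also have
$p\varphi'(w)=q$.

Consequently, $p\varphi(w)$ is undefined, and its computation stops at a place
where $\varphi$ and $\varphi'$ differ. In other words, $w=w_1z^{\pm1}w_2$
where $\varphi(z)=e_A$ and $p\varphi(w_1)=(j,1)$ for some $j\notin A$. The
words $w_1$ and $w_2$ may be empty. Let a star denote the result of
substituting $\varphi(x)^*$ for each variable $x$. Then $\mathcal V$ satisfies
$u^*\approx w^*$, and repeated use of~\eqref{step} shows that it satisfies
$$hw_q\approx hw_pu^*\approx hw_pw_1^*[y]w_2^*\approx ht_jx_j[y]w_2^*.$$
By~\eqref{brackets}, it follows that in $\mathcal V$
$$h\approx[hw_q]\approx[ht_jx_j[y]w_2^*]\le[ht_jx_j[y]]\approx h[t_jx_jy]\le
h.$$
Thus $j\in\cl_{\mathcal V}(A)\setminus A$.
\end{proof}

Let $\mathcal W$ be the variety generated by all the semigroups $S(m,A)$, and
let $\mathcal W_0$ be the variety generated by all the semigroups $S(m,N_m)$.
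In both cases $m$ runs over all primes $m\ge11$.

\begin{proposition}
\label{onto}
The map $\mathcal V\mapsto(\mathfrak C_m(\mathcal V))_m$ is a lattice
homomorphism of the interval $[\mathcal W_0,\mathcal W]$ onto
$\prod_m\Cl(N_m)$.
\end{proposition}

\begin{proof}
Let $\mathcal U$ and $\mathcal V$ belong to the interval. Lemma~\ref{closed}
gives
$$\mathfrak C_m(\mathcal{U\wedge V})=\mathfrak C_m(\mathcal U)\cap\mathfrak
C_m(\mathcal V).$$
An identity holds in $\mathcal{U\vee V}$ exactly when it holds in both
varieties, so
$\cl_{\mathcal{U\vee V}}(B)=\cl_{\mathcal U}(B)\cap\cl_{\mathcal V}(B)$. Hence
the members of $\mathfrak C_m(\mathcal{U\vee V})$ are precisely the sets
$C\cap D$ with $C\in\mathfrak C_m(\mathcal U)$ and
$D\in\mathfrak C_m(\mathcal V)$. Thus joins are preserved as well.

Now choose an arbitrary $\mathfrak D_m\in\Cl(N_m)$ for each $m$. Let
$\mathcal V$ be generated by all $S(m,A)$ with $A\in\mathfrak D_m$. Then
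$\mathcal V\in[\mathcal W_0,\mathcal W]$. By Proposition~\ref{key}, for
$B\subseteq N_m$ the set $\cl_{\mathcal V}(B)$ is the intersection of the
members of $\mathfrak D_m$ containing $B$. Therefore
$\mathfrak C_m(\mathcal V)=\mathfrak D_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
By Proposition~\ref{onto} and Lemma~\ref{free}, the lattice $\Lat(\mathcal W)$
contains a free lattice of rank continuum. The variety $\mathcal W$ satisfies
$x^2\approx x^3$ because its generators do.
\end{proof}

For Theorem~\ref{nec}, we have to locate $\mathcal W$ in the lattice
\textbf{Inv}. Fix $m$ and $A$. A map $f\colon P_m\to\mathbb Z$ is called a
\emph{height function} if there are integers $\chi_i$, its \emph{slopes}, such
that $f(pa_i)=f(p)+\chi_i$ for all $i$ and all $p\in D_i$. Every non-zero
element of $S(m,A)$ then changes $f$ by a constant on its domain. The slopes
may be prescribed arbitrarily. They determine $f$ up to an arbitrary additive
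constant on each block: the values are
$$(0,\ \chi_i,\ \chi_i+\chi_j,\ 2\chi_i+\chi_j)\quad\text{and}\quad
(0,\ \chi_i)$$
on a long block $(i,j)$ and on a short block $i$ respectively, up to these
constants. The \emph{halves} of a long block are its first two and its last
two points. In the next two lemmas, all slopes that are not mentioned are
zero.

\begin{lemma}
\label{height 1}
Let $L$ be a line or a one-point subset of $P_m$, and let
$r\in P_m\setminus L$. There is a height function $f$ with $f(L)=\{0\}$ and
$f(r)=1$.
\end{lemma}

\begin{proof}
Let $\beta$ be the block containing $r$. If $\beta$ misses $L$, take $f=1$ on
$\beta$ and $f=0$ elsewhere. Suppose that $\beta$ meets $L$. We can adjust the
additive constants and replace $f$ by $-f$. So it suffices to choose slopes
such that $f$ is constant on the part of $L$ in each block, and $f(r)$ differs
by $\pm1$ from the value on $L\cap\beta$.

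Let $L=\{q\}$. If $\beta$ is a short block $i$, put $\chi_i=1$. If
$\beta=(i,j)$, put $\chi_i=1$ when $q$ and $r$ lie in the same half, and
$\chi_j=1$ otherwise.

Let $L=E_A$. Then $r=(i,1)$ with $i\notin A$, and we put $\chi_i=1$.

Finally, let $L$ be $D_i$ or $R_i$. The only blocks containing two points of
$L$ are those of the form $(i,j)$. Put $\chi_i=1$, and put $\chi_j=-1$ for all
$j$ with $i\to j$. Up to constants, $f$ is then $(0,1,0,1)$ on the blocks
$(i,j)$ and $(0,1)$ on the short block $i$. This suffices unless
$\beta=(k,i)$ for some $k$. In that case $L\cap\beta$ is a single point $q$,
and the slope $\chi_k$ is still at our disposal because $i\to k$ is not an
arc. Put $\chi_k=1$ when $q$ and $r$ lie in the same half, and $\chi_k=0$
otherwise.
\end{proof}

A height function is called \emph{narrow} if its values lie in $\{0,1,2\}$ and
it does not take both values $0$ and $2$ on any line.

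\begin{lemma}
\label{height 2}
Let $L$ be a line or a one-point subset of $P_m$, and let
$r\in P_m\setminus L$. There is a narrow height function $f$ with
$f(r)<\min f(L)$.
\end{lemma}

\begin{proof}
If $f$ is narrow, then so is $2-f$. Hence it is also enough to achieve
$f(r)>\max f(L)$. Note that, for a height function with values in $\{0,1,2\}$,
the equality $\chi_i=1$ forces
\begin{equation}
\label{slope 1}
f(D_i)\subseteq\{0,1\}\quad\text{and}\quad f(R_i)\subseteq\{1,2\},
\end{equation}
while $\chi_i=-1$ forces the same inclusions with $D_i$ and $R_i$
interchanged. We use two types of functions. In their description, a short
block that does not exist is ignored.

A \emph{function of type} $i$, where $i$ is a vertex, has $\chi_i=1$. Its
values are $(0,1,1,2)$ on each block $(i,j)$, either $(0,0,1,1)$ or
$(1,1,2,2)$ on each block $(k,i)$, and either $(0,1)$ or $(1,2)$ on the short
block $i$. On all other blocks it equals $1$. A line other than $D_i$ and
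$R_i$ meets at most one block on which this function is not identically $1$,
and its values in that block lie in $\{0,1\}$ or in $\{1,2\}$. Together
with~\eqref{slope 1}, this shows that the function is narrow.

A \emph{function of type} $\alpha$, where $\alpha=(i,j)$ is an arc, has
$\chi_i=1$ and $\chi_j=-1$. On $\alpha$ its values are either $(0,1,0,1)$ or
$(1,2,1,2)$. For $k\ne i,j$, its values are
\begin{align*}
&(0,1,1,2)\text{ on }(i,k),&&(0,0,1,1)\text{ on }(k,i),\\
&(2,1,1,0)\text{ on }(j,k),&&(1,1,0,0)\text{ on }(k,j),
\end{align*}
whenever these are arcs. They are $(0,1)$ on the short block $i$ and $(1,0)$
on the short block $j$. On all other blocks the function equals $1$. The value
$2$ is taken on no line other than $D_i$, $R_i$, $D_j$, and $R_j$, so this
function is narrow too.

Let $\beta$ be the block containing $r$. If $\beta$ misses $L$, take $f=0$ on
$\beta$ and $f=1$ elsewhere. Suppose that $\beta$ meets $L$. If $L$ is a
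single point, it is enough to observe that any two points of a block get
different values under a function of type $i$ for a suitable vertex $i$. If
$L=E_A$, then $r=(i,1)$ with $i\notin A$. The function of type $i$ with values
$(1,2)$ on $\beta$ then has $f(L)=\{1\}$ and $f(r)=2$.

It remains to consider the lines $D_i$ and $R_i$. By~\eqref{slope 1}, it
suffices to find a narrow function with $\chi_i=1$ such that $f(r)=2$ if
$L=D_i$, and $f(r)=0$ if $L=R_i$. If $\beta$ is the short block $i$, one of
the functions of type $i$ has this property. If $\beta=(i,j)$, one of the two
functions of type $\beta$ has it. If $\beta=(k,i)$ and $r$ is $(\beta,1)$ or
$(\beta,2)$, then again a function of type $i$ has it. In the only remaining
case, $\beta=(k,i)$ and $r$ is $(\beta,0)$ or $(\beta,3)$. Here we take a
function of type $k$ instead; it has $f(L)=\{1\}$ and $f(r)\in\{0,2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{nec}}]
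We have seen that $\Lat(\mathcal W)$ contains the required free lattice. So it
is enough to prove that $S(m,A)\in\var T$ whenever $T$ is not cryptic or
violates~\eqref{index 2}. We represent $T$ by partial bijections and verify
the hypothesis of Lemma~\ref{test}. Let $L$ be the domain of a non-zero
element of $S(m,A)$, and let $r\notin L$. Then $L$ is a line or a single
point.

\smallskip

\emph{Case}~1: $T$ is not cryptic. Take $g$, $d$, and $q$ from
Lemma~\ref{witness}(i), and take $f$ from Lemma~\ref{height 1}. All integer
powers of $g$ are permutations of $\dom g$; here $g^0=gg^{-1}$. Put
$\hat f(p)=qg^{f(p)}$. An element of $S(m,A)$ that changes $f$ by $k$ has the
lift $g^k$, so $\hat f$ is compatible. Moreover,
$\hat f(L)=\{q\}\subseteq\dom d$ and $\hat f(r)=qg\notin\dom d$.

\smallskip

\emph{Case}~2: $T$ violates~\eqref{index 2}. Take $g$ and $q$ from
Lemma~\ref{witness}(ii), and take $f$ from Lemma~\ref{height 2}. Put $q_0=q$,
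$q_1=qg$, $q_2=qg^2$, and $\hat f(p)=q_{f(p)}$. An element of $S(m,A)$ that
changes $f$ by $k\ne0$ has the lift $g^k$. If an element $s$ does not change
$f$, then $f(\dom s)$ lies in $\{0,1\}$ or in $\{1,2\}$, because $f$ is
narrow. Accordingly, $gg^{-1}$ or $g^{-1}g$ is a lift of $s$. Thus $\hat f$ is
compatible. Put $n=f(r)+1$ and $d=g^{-n}g^n$. Since $q\notin\ran g$, the point
$q_l$ belongs to $\dom d=\ran g^n$ if and only if $l\ge n$. Therefore
$\hat f(L)\subseteq\dom d$ and $\hat f(r)\notin\dom d$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{seven}}]
The two units of $I_2$ are $\mathcal H$-related, but their left multiples by
an idempotent of rank one are not. So $I_2$ is not cryptic, and the first
claim follows from Theorem~\ref{nec}.

Let $|S|\le6$. If $S$ is strict, then Proposition~\ref{strict} applies.
Otherwise $S$ has an idempotent $e$ above two distinct $\mathcal D$-related
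idempotents. Their $\mathcal D$-class $D$ has at least four elements. Since
$S$ is finite, $e\notin D$, and the minimal ideal of $S$ is a group disjoint
from $D\cup\{e\}$. Hence $|D|=4$, and $S$ consists of $D$, the element $e$,
and a zero. Now $e$ is the greatest idempotent, so it is the identity element,
and $S\cong B_2^1$. By Proposition~\ref{strict}, every proper subvariety of
$\var B_2^1$ is strict. It contains no non-trivial groups, so it is the
trivial variety, $\mathcal{SL}$, or $\var B_2$. Thus $\Lat(\var S)$ is a
chain.
\end{proof}

\section{Corollaries}
\label{corol}

Sapir~\cite{Sapir-85} studied quasivariety lattices that have every
quasivariety lattice of finite type as a homomorphic image of a sublattice.
The first corollary gives this kind of universality for \textbf{Inv}, together
with a restriction in the opposite direction.

\begin{corollary}
\label{universal}
Every lattice of cardinality at most continuum is a homomorphic image of a
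sublattice of $\Lat(\var I_2)$. On the other hand, the whole lattice
$\mathbf{Inv}$ satisfies a non-trivial quasi-identity.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{seven}. For the second, let $\Pi$ be
the partition lattice of a four-element set. Since $\Pi$ is simple,
Proposition~\ref{simple} shows that every homomorphism $\Pi\to\mathbf{Inv}$ is
constant. Consider the quasi-identity whose premises are the join and meet
tables of $\Pi$ and whose conclusion equates the least and the greatest
elements of $\Pi$. It holds in \textbf{Inv} and fails in $\Pi$.
\end{proof}

Recall that an inverse monoid is \emph{factorizable} if each of its elements
is the product of an idempotent and a unit. For such monoids, and for
monogenic inverse semigroups, Theorem~\ref{nec} yields a complete answer.

\begin{corollary}
\label{dichotomy}
For a monogenic inverse semigroup or a factorizable inverse monoid $S$, the
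following are equivalent:
\begin{itemize}
\item[\textup{a)}]$\Lat(\var S)$ satisfies a non-trivial identity;
\item[\textup{b)}]$\Lat(\var S)$ is modular;
\item[\textup{c)}]$S$ is strict.
\end{itemize}
\end{corollary}

\begin{proof}
The implication c)~$\longrightarrow$~b) is contained in
Proposition~\ref{strict}, and b)~$\longrightarrow$~a) is trivial. Assume~a).
By Theorem~\ref{nec}, $S$ is cryptic and satisfies~\eqref{index 2}.

Suppose that $S$ is generated by a partial bijection $g$. Since
$\dom g^2=\ran g^2$, each component of the graph of $g$ is a cycle, a two-way
infinite path, or a path with at most two points. Restriction to the
components embeds $S$ into a direct product of cyclic groups and copies of
$B_2$. So $S$ is strict.

Suppose that $S$ is factorizable. If $g$ is a unit and $d$ is an idempotent,
then $g\mathrel{\mathcal H}1$ implies $g^{-1}dg\mathrel{\mathcal H}d$, whence
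$g^{-1}dg=d$. Therefore all idempotents are central. Distinct idempotents are
then never $\mathcal D$-related, and $S$ is strict.
\end{proof}

In particular, the subvariety lattice of the variety generated by the bicyclic
monoid satisfies no non-trivial identity. We can also settle the case of
Burnside varieties.

\begin{corollary}
\label{Burnside}
Let $n,k\ge1$, and let $\mathcal V$ be the variety defined by
$x^n\approx x^{n+k}$. The lattice $\Lat(\mathcal V)$ satisfies a non-trivial
identity if and only if $n=1$.
\end{corollary}

\begin{proof}
If $n=1$, then $\mathcal V$ consists of semilattices of groups and is strict.
If $n>1$, then Theorem~\ref{main} applies.
\end{proof}

\begin{corollary}
\label{pseudo}
The lattice of pseudovarieties of finite inverse semigroups contains a free
lattice of rank continuum.
\end{corollary}

\begin{proof}
The variety $\var I_2$ is locally finite. Hence taking finite members embeds
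$\Lat(\var I_2)$ into the lattice of pseudovarieties;
see~\cite[Theorem~5.3]{Hall-Johnston-89}. Now apply Theorem~\ref{seven}.
\end{proof}

Theorem~\ref{nec} gives necessary conditions for $\Lat(\mathcal V)$ to satisfy
a non-trivial identity, but they are not sufficient. Indeed, the variety
$\mathcal W$ satisfies $x^2\approx x^3$, so it is cryptic and
satisfies~\eqref{index 2}. A description of all varieties whose subvariety
lattice satisfies a non-trivial identity remains open.

\end{document}
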